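\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\Ub}{\overline{U}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\pH}{{}^{\mathrm{p}}\mathcal{H}}

\begin{document}
\title{Exponential sums determine irregular Hodge numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Katz, the point counts of a variety over finite fields determine its Hodge--Deligne polynomial. We prove the corresponding statement for the Grothendieck ring of varieties with exponentials: the sums $\sum_x e^{2\pi i f(x)/p}$, for $p$ in a set of density one, determine the irregular Hodge--Deligne polynomial of $(X,f)$. The variety and the function are arbitrary. Under an irreducibility assumption, one large prime suffices. The proof uses a family of realization maps defined by cyclic covers.
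\end{abstract}
\maketitle

\section{Motivation}

Consider a variety $X$ over $\Q$ together with a regular function $f$. For almost every prime $p$, such a pair has an exponential sum
\[
S(X,f;p)=\sum_{x\in X(\F_p)}e^{2\pi i f(x)/p}.
\]
It also has twisted de Rham cohomology, computed for smooth $X$ by the connection $d+df$. This carries the irregular Hodge filtration \cite{DelIrr,Yu,ESY}, whose jumps are rational numbers. If $X$ is smooth and $f\colon X\to\A^1$ is projective, let $h^{\lambda,i-\lambda}(X,f)$ be the dimension of the graded piece of index $\lambda$ in degree $i$, and put
\begin{equation}\label{eq:E}
E(X,f)=\sum_{i\in\Z}\sum_{\lambda\in\Q}(-1)^i\,h^{\lambda,i-\lambda}(X,f)\,u^{\lambda}v^{i-\lambda}.
\end{equation}
This \emph{irregular Hodge--Deligne polynomial} extends additively to all pairs. For $f=0$ the two invariants are the number of points and the usual Hodge--Deligne polynomial. In that case the first determines the second, by $p$-adic Hodge theory. This is a theorem of Katz \cite[Appendix]{HRV}, following Wang \cite{Wang} and Ito \cite{Ito}, and it has become a standard way to compute Hodge numbers.

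Does the same hold for every $f$? The analogy with exponential sums was one of Deligne's reasons for introducing the irregular Hodge filtration, so the question is a natural one, although we know of no place where it is stated as a conjecture. The classical proof does not apply. The sums lie in the varying fields $\Q(\mu_p)$, so in general they are not the Frobenius traces of a compatible system of Galois representations. Moreover, Hodge--Tate weights are integers and the jumps $\lambda$ need not be. We show that the answer is nevertheless positive.

\begin{theorem}\label{thm:introA}
Let $(X,f)$ and $(Y,g)$ be varieties over $\Q$ with regular functions. Suppose that
\[
S(X,f;p)=S(Y,g;p)
\]
for all $p$ in a set of primes of density one. Then $E(X,f)=E(Y,g)$. In particular, if $X,Y$ are smooth and $f,g$ are projective, the two pairs have the same irregular Hodge numbers in every degree.
\end{theorem}

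See Theorem \ref{thm:main}, which is stated over number fields. It also allows error terms: sums over all finite extensions $\F_q$, known only up to $o(q^{w/2})$, determine the terms of $E$ of total degree at least $w$.

Call a projective function $f$ on a smooth variety \emph{irreducible} if the perverse cohomology sheaves of $Rf_*\C$ have, all together, exactly one non-constant simple constituent. For such functions much less information is needed.

\begin{theorem}\label{thm:introB}
Let $(U,f)$ and $(U',f')$ be irreducible pairs over $\Q$. There is a constant $p_0$, depending on the two pairs, with the following property. If $S(U,f;p)=S(U',f';p)$ for a single prime $p>p_0$, then the two pairs have the same irregular Hodge numbers.
\end{theorem}

See Theorem \ref{thm:oneprime}. Some hypothesis is necessary here. The projective line and the elliptic curve $y^2=x^3-x$ have the same number of points for half of all primes.

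There are two steps in the proof of Theorem \ref{thm:introA}.
\begin{enumerate}
\item For $\alpha=j/m$ between $0$ and $1$, we take an eigenspace in the cohomology of the cyclic cover $y^m=f-a$, for general $a$. Its Hodge numbers arise from the irregular ones by replacing $\lambda$ with $\lfloor\lambda+\alpha\rfloor$. As $\alpha$ varies, these roundings recover $\lambda$.
\item Each eigenspace is an ordinary Galois representation. Its traces are multiplicative character sums, and these are determined by the additive ones.
\end{enumerate}

Irregular Hodge numbers have been related to classical ones before. Sabbah and Yu \cite{SY} and Fres\'an, Sabbah and Yu \cite{FSY} compute them from nearby cycles at infinity; see also the recent work of Qin and Zhang \cite{QZ}. Step (1) should be viewed as a version of such results in which the limit is replaced by the cohomology of a variety. Our eigenspaces are stalks of Katz's middle convolution \cite{KatzRLS}, whose Hodge theory is due to Dettweiler and Sabbah \cite{DS}. The degeneration of sheaves by which we compute them is the one used by Katzarkov, Kontsevich and Pantev \cite{KKP}. The additivity of $E$ is known from the theory of exponential mixed Hodge structures \cite{KS,FSY}, and we obtain another proof along the way.

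On the arithmetic side, Anderson \cite{And} attached objects with fractional Hodge types to Gauss sums. The paper \cite{FSY} relates irregular Hodge numbers to Hodge--Tate weights for moments of Kloosterman sums, where the underlying motive is classical. Error terms in point counts were treated by van den Bogaart and Edixhoven \cite{vdBE}. What we add is the passage from exponential sums to irregular Hodge numbers for arbitrary pairs.

\subsection{Running conventions}

A \emph{variety} is a reduced separated scheme of finite type over a field $k$, and a \emph{pair} is a variety with a regular function. As in \cite{CL}, the group $K_0(\Exp_k)$ is generated by isomorphism classes of pairs, with relations
\[
[X,f]=[Z,f|_Z]+[X\setminus Z,f|_{X\setminus Z}],\qquad [X\times\A^1,\mathrm{pr}_2]=0
\]
for $Z\subseteq X$ closed. It is a module over the Grothendieck ring of varieties. We call a pair $(U,f)$ \emph{proper} if $U$ is smooth and $f\colon U\to\A^1$ is projective.

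Number fields are subfields of $\C$, and density means Dirichlet density. Whenever a prime $\ell$ is chosen, we identify $\Ql$ with $\C$. Frobenius means geometric Frobenius. Multiplicative characters are extended by $\chi(0)=0$.

Let $\Lambda$ be the free abelian group on the monomials $u^\lambda v^\mu$ with $\lambda,\mu\in\Q$ and $\lambda+\mu\in\Z$. The integer $\lambda+\mu$ is the \emph{weight} of the monomial.

\section{Realization by cyclic covers}

\subsection{Introduction}

In this section the base field is $\C$. We define maps
\[
E^a_\alpha\colon K_0(\Exp_\C)\longrightarrow\Z[u,v],\qquad a\in\C,\quad\alpha\in\Q\cap(0,1),
\]
using only Deligne's mixed Hodge theory. We then compare them with $E$. The main point is that the sheaves which compute $E^a_\alpha$ degenerate, as $a\to\infty$, to the sheaves which compute the irregular Hodge filtration.

\subsection{Recollections}\label{sec:recoll}

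\begin{lemma}\label{lem:gen}
If $k$ has characteristic zero, the classes of proper pairs generate $K_0(\Exp_k)$.
\end{lemma}

\begin{proof}
By additivity it suffices to treat $(X,f)$ with $X$ smooth, affine and irreducible. By resolution of singularities, $X$ is a dense open subset of a proper pair $(U,f)$. The complement has smaller dimension, so we conclude by induction.
\end{proof}

Let $(U,f)$ be a proper pair. Choose a smooth projective compactification $\Ub$ on which $f$ extends to a morphism to $\PP^1$, such that the support $D=\Ub\setminus U$ of the pole divisor $P=f^*(\infty)$ has simple normal crossings. Let $e$ be the least common multiple of the multiplicities of $P$, with $e=1$ if $P=0$. We call $\alpha\in\Q\cap(0,1)$ \emph{non-resonant} if $e\alpha\notin\Z$. This excludes finitely many $\alpha$.

Write $H^i(U,f)$ for the hypercohomology of $(\Omega_U^\bullet,d+df)$. The subspace $F^\lambda H^i(U,f)$ is the image of the hypercohomology of the complex with terms $\Omega^r_{\Ub}(\log D)(\lfloor(r-\lambda)P\rfloor)$ in degrees $r\geq\lambda$. It does not depend on $\Ub$ \cite{Yu}. The Kontsevich sheaves are
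\[
\Omega^r_f=\{\omega\in\Omega^r_{\Ub}(\log D)\;:\;df\wedge\omega\in\Omega^{r+1}_{\Ub}(\log D)\}.
\]
We need the following three results.

\begin{enumerate}
\item For $0\leq\alpha<1$ and $r\in\Z$, the quotient $F^{r-\alpha}/F^{r+1-\alpha}$ of $H^i(U,f)$ is isomorphic to $H^{i-r}(\Ub,\Omega^r_f(\lfloor\alpha P\rfloor))$ \cite[Theorems 1.2.2 and 1.3.2, \S1.4]{ESY}. Thus
\begin{equation}\label{eq:ESY}
\sum_{\lambda\,:\,\lfloor\lambda+\alpha\rfloor=r}h^{\lambda,i-\lambda}(U,f)=\dim H^{i-r}\bigl(\Ub,\Omega^r_f(\lfloor\alpha P\rfloor)\bigr).
\end{equation}

\item Put $M_i=\pH^i(Rf_*\C)$, a perverse sheaf on $\A^1$. Let $\mu(M_i)$ be the sum of the dimensions of its vanishing cycles at all points of $\A^1$. Then by \cite{Sab}
\begin{equation}\label{eq:BK}
\dim H^i(U,f)=\mu(M_i).
\end{equation}

\item Let $B\subset\Ub$ be a simple normal crossings divisor, and let $\pi\colon V\to\Ub\setminus B$ be a cyclic \'etale cover. Fix a character of the covering group. The corresponding summand of $\pi_*\mathcal{O}_V$ is a line bundle with connection. Let $\mathcal{L}$ be its logarithmic extension to $\Ub$ with residues in $[0,1)$. Then $\operatorname{gr}^r_F$ of the corresponding eigenspace of $H^i(V,\C)$ is
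\begin{equation}\label{eq:EV}
H^{i-r}\bigl(\Ub,\Omega^r_{\Ub}(\log B)\otimes\mathcal{L}\bigr).
\end{equation}
See \cite[\S3]{EV} and \cite{Tim}.
\end{enumerate}

\subsection{Cyclic covers}

Write $\alpha=j/m$ in lowest terms, with $0<j<m$. For a pair $(X,f)$ and a scalar $a$, put
\[
X^{a,m}=\{(x,y)\in X\times\G_m\;:\;y^m=f(x)-a\}.
\]
The group $\mu_m$ acts on the coordinate $y$, and on cohomology by pullback. A subscript $\alpha$ denotes the eigenspace on which $\zeta\in\mu_m$ acts by $\zeta^{-j}$. Define
\[
E^a_\alpha(X,f)=\sum_{i,r,s}(-1)^i\dim\bigl(\operatorname{gr}^r_F\operatorname{gr}^W_{r+s}H^i_c(X^{a,m},\C)_\alpha\bigr)\,u^rv^s.
\]
This is additive by the localization sequence. For $(X\times\A^1,\mathrm{pr}_2)$ the cover is $X\times\G_m$. Here $\mu_m$ acts through a connected group, so the eigenspace is zero. Hence $E^a_\alpha$ is defined on $K_0(\Exp_\C)$.

\begin{lemma}\label{lem:dim}
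Let $(U,f)$ be a proper pair, $a$ a regular value of $f$, and $\alpha$ non-resonant. Then
\[
H^i_c(U^{a,m},\C)_\alpha\longrightarrow H^i(U^{a,m},\C)_\alpha
\]
is an isomorphism. This space is pure of weight $i$, and its dimension is $\dim H^i(U,f)$.
\end{lemma}

\begin{proof}
Put $T=\A^1\setminus\{a\}$. Since $f$ is proper, the two spaces are $H^i_c$ and $H^i$ of $Rf_*\C\otimes L$ on $T$. Here $L$ is a rank one local system with monodromy $e^{\pm2\pi i\alpha}$.

Each $M_i$ is lisse at $a$. By the monodromy theorem, its monodromy eigenvalues at $\infty$ are $e$-th roots of unity. So the monodromy of $M_i\otimes L$ has no eigenvalue $1$ at $a$ or at $\infty$, and
\[
H^*_c(T,M_i\otimes L)=H^*(T,M_i\otimes L).
\]
By Artin vanishing the left side lives in degrees $\geq0$ and the right side in degrees $\leq0$. The perverse spectral sequence therefore identifies both spaces in the statement with $H^0_c(T,M_i\otimes L)$. The dimension of this space is the Euler characteristic of $M_i$ on $T$. That equals $\mu(M_i)$, because $T$ has Euler characteristic zero and contains all singular points of $M_i$. Now use \eqref{eq:BK}.

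Finally, $H^i_c$ has weights $\leq i$, and $H^i$ of a smooth variety has weights $\geq i$.
\end{proof}

\begin{proposition}\label{prop:round}
Let $(U,f)$ be a proper pair. There is a finite set $\Sigma\subset\C$, containing the critical values of $f$, such that
\[
\dim\operatorname{gr}^r_FH^i_c(U^{a,m},\C)_\alpha=\sum_{\lambda\,:\,\lfloor\lambda+\alpha\rfloor=r}h^{\lambda,i-\lambda}(U,f)
\]
for all $a\notin\Sigma$, all non-resonant $\alpha$, and all $i,r$.
\end{proposition}

\begin{proof}
Let $a$ be a regular value and $U_a=f^{-1}(a)$. We apply \eqref{eq:EV} with $B=D+U_a$. The relevant summand of $\pi_*\mathcal{O}$ is generated by $y^{-j}$, so its connection is $d-\alpha\,d\log(f-a)$. The residue is $-\alpha$ along $U_a$, and $\alpha n$ along a component of $P$ of multiplicity $n$. Hence $\mathcal{L}=\mathcal{O}(\lfloor\alpha P\rfloor-U_a)$. Using Lemma \ref{lem:dim} we get
\begin{equation}\label{eq:finitea}
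\operatorname{gr}^r_FH^i_c(U^{a,m},\C)_\alpha\cong H^{i-r}\bigl(\Ub,\mathcal{E}^r_a(\lfloor\alpha P\rfloor)\bigr),
\end{equation}
where $\mathcal{E}^r_a=\Omega^r_{\Ub}(\log(D+U_a))(-U_a)$.

Next we place these sheaves in a flat family. Let $T\subset\PP^1$ be the complement of $0$ and of the critical values of $f\colon U\to\A^1$, so that $\infty\in T$. Put $W=f^{-1}(T)\subseteq\Ub$. The value of $f$ on a component where it is constant is critical, so $W\to T$ is flat. The form $\theta=df/f$ is a nowhere vanishing section of $\Omega^1_W(\log D)$. Therefore
\[
\mathcal{Q}^r=\Omega^r_W(\log D)\big/\,\theta\wedge\Omega^{r-1}_W(\log D)
\]
is locally free. Let $\gamma\colon W\to\Ub\times T$ be the graph of $f$, a closed immersion, and put
\[
\mathcal{E}^r=\ker\bigl(\mathrm{pr}_1^*\Omega^r_{\Ub}(\log D)\longrightarrow\gamma_*\mathcal{Q}^r\bigr).
\]
This is the kernel of a surjection of $T$-flat sheaves. So it is $T$-flat, and its fibre over $a\in T$ is the kernel of the map from $\Omega^r_{\Ub}(\log D)$ to the restriction of $\mathcal{Q}^r$ to the scheme-theoretic fibre $f^{-1}(a)$.

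For $a\neq\infty$ this kernel consists of the forms whose pullback to $U_a$ vanishes, and so it is $\mathcal{E}^r_a$. For $a=\infty$ it is, near $D$, the subsheaf
\[
f^{-1}\Omega^r(\log D)+\theta\wedge\Omega^{r-1}(\log D).
\]
The Koszul complex of $\theta$ is locally split exact. Hence $\omega$ lies in this subsheaf if and only if $\theta\wedge\omega\in f^{-1}\Omega^{r+1}(\log D)$. As $df=f\theta$, the fibre over $\infty$ is $\Omega^r_f$.

Only finitely many divisors $\lfloor\alpha P\rfloor$ occur. By semicontinuity there is thus a finite set $\Sigma$, independent of $\alpha$, such that
\[
\dim H^{i-r}\bigl(\Ub,\mathcal{E}^r_a(\lfloor\alpha P\rfloor)\bigr)\leq\dim H^{i-r}\bigl(\Ub,\Omega^r_f(\lfloor\alpha P\rfloor)\bigr)
\]
for $a\notin\Sigma$. Sum over $r$. The left sides add up to $\dim H^i(U,f)$ by \eqref{eq:finitea} and Lemma \ref{lem:dim}. So do the right sides, by \eqref{eq:ESY}. Each inequality is therefore an equality, and \eqref{eq:ESY} gives the claim.
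\end{proof}

\subsection{The irregular Hodge realization}

Define the weight-preserving rounding map
\[
\rho_\alpha\colon\Lambda\longrightarrow\Z[u^{\pm1},v^{\pm1}],\qquad u^\lambda v^{i-\lambda}\longmapsto u^{\lfloor\lambda+\alpha\rfloor}v^{i-\lfloor\lambda+\alpha\rfloor}.
\]

\begin{lemma}\label{lem:sep}
Let $Q\in\Lambda$. If $\rho_\alpha Q=0$ for all but finitely many $\alpha\in\Q\cap(0,1)$, then $Q=0$.
\end{lemma}

\begin{proof}
We may assume that $Q=\sum c_\lambda u^\lambda v^{i-\lambda}$ has a single weight. If $\rho_\alpha Q=0$, then $\sum_{\lambda<r-\alpha}c_\lambda=0$ for every integer $r$. The numbers $r-\alpha$ in question are dense in $\mathbb{R}$, so every $c_\lambda$ is zero.
\end{proof}

\begin{theorem}\label{thm:real}
There is a unique homomorphism $E\colon K_0(\Exp_\C)\to\Lambda$ which is given by \eqref{eq:E} on proper pairs. It has the following properties.
\begin{enumerate}
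\item For each $x\in K_0(\Exp_\C)$ there are finite sets $\Sigma\subset\C$ and $A\subset\Q$ such that
\[
E^a_\alpha(x)=\rho_\alpha E(x)\qquad\text{for all }a\notin\Sigma,\ \alpha\notin A.
\]
\item For a variety $Z$, the element $E(Z,0)$ is its usual Hodge--Deligne polynomial, and $E([Z]\cdot x)=E(Z,0)E(x)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:gen} we can write $x=\sum n_\nu[U_\nu,f_\nu]$ with proper pairs. Put $Q=\sum n_\nu E(U_\nu,f_\nu)$. Lemma \ref{lem:dim} and Proposition \ref{prop:round} give $\rho_\alpha Q=E^a_\alpha(x)$ for $a$ and $\alpha$ outside finite sets. By Lemma \ref{lem:sep}, $Q$ depends only on $x$. This defines $E$ and proves (1). The statements in (2) hold for $E^a_\alpha$ with $a\neq0$ by the K\"unneth formula. They pass to $E$ by Lemma \ref{lem:sep}, since $\rho_\alpha$ is $\Z[u,v]$-linear.
\end{proof}

\section{Exponential sums}

\subsection{Generalities on reductions}\label{sec:red}

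Let $K$ be a number field and $x\in K_0(\Exp_K)$. We write $E(x)$ for the polynomial of the base change of $x$ to $\C$. Let $\mathfrak{p}$ be a prime of $K$ with residue field $\F_q$, and let $\psi$ be a nontrivial additive character of $\F_q$. For a pair which has been spread out over $\mathfrak{p}$, put
\[
S_n(X,f;\mathfrak{p},\psi)=\sum_{z\in X(\F_{q^n})}\psi\bigl(\operatorname{Tr}_{\F_{q^n}/\F_q}f(z)\bigr).
\]
Extending linearly defines $S_n(x;\mathfrak{p},\psi)$. A different presentation of $x$, or a different spreading out, affects only finitely many $\mathfrak{p}$.

Now let $(U,f)$ be a proper pair over $K$. Fix a prime $\ell$, a regular value $a\in K$, and a non-resonant $\alpha=j/m$. For almost all $\mathfrak{p}$ the reduction of $(U,f)$ is a proper pair, smooth over $a$. On $\A^1_{\F_q}$ we again write $M_i=\pH^i(Rf_*\Ql)$. This perverse sheaf is pure of weight $i$ \cite{WeilII}, \cite[5.4.1]{BBD}. Let $\tau_i\colon\F_q\to\C$ be its trace function, so that
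\begin{equation}\label{eq:fibre}
\sum_i(-1)^i\tau_i(t)=\#f^{-1}(t)(\F_q).
\end{equation}
After inverting finitely many primes, the sheaves $R^if_*\Ql$ are lisse outside a divisor of $\PP^1$ which is \'etale over the base. By Abhyankar's lemma their reductions are then tame at $\infty$, with the same local monodromy as in characteristic zero \cite[4.7]{KatzSE}.

\begin{lemma}\label{lem:ladic}
The following holds for almost all $\mathfrak{p}$. Let $L$ be either the Artin--Schreier sheaf with trace function $\psi(t)$, or the Kummer sheaf with trace function $\chi(t-a)$ for a character $\chi$ of $\F_q^\times$ of order $m$. Denote this trace function by $L(t)$. Then $H^i_c(U_{\overline{\F}_q},f^*L)$ is pure of weight $i$, and Frobenius has trace $\sum_{t\in\F_q}\tau_i(t)L(t)$ on it.
\end{lemma}

\begin{proof}
Let $T$ be $\A^1$ in the first case and $\A^1\setminus\{a\}$ in the second, over $\overline{\F}_q$. The sheaf $M_i\otimes L$ has no inertia invariants at the points of $\PP^1\setminus T$. In the first case it is totally wild at $\infty$. In the second case we argue with the eigenvalues as in Lemma \ref{lem:dim}, noting that $m\nmid e$. As in that lemma, we obtain
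\[
H^i_c(U_{\overline{\F}_q},f^*L)=H^0_c(T,M_i\otimes L)=H^0(T,M_i\otimes L),
\]
and $M_i\otimes L$ has no other cohomology. Deligne's bounds on weights give purity, and the Grothendieck trace formula gives the trace.
\end{proof}

\subsection{The comparison theorem}

\begin{theorem}\label{thm:main}
Let $K$ be a number field and $x\in K_0(\Exp_K)$. Let $\mathcal{P}$ be a set of primes of $K$ of density one. For each $\mathfrak{p}\in\mathcal{P}$ choose one nontrivial additive character $\psi_\mathfrak{p}$ of its residue field $\F_q$.
\begin{enumerate}
\item If $S_1(x;\mathfrak{p},\psi_\mathfrak{p})=0$ for all $\mathfrak{p}\in\mathcal{P}$, then $E(x)=0$.
\item Let $w\in\Z$. Suppose that for each $\mathfrak{p}\in\mathcal{P}$ we have
\[
S_n(x;\mathfrak{p},\psi_\mathfrak{p})=o(q^{nw/2})\qquad\text{as }n\to\infty.
\]
Then every monomial of $E(x)$ has weight less than $w$.
\end{enumerate}
\end{theorem}

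\begin{proof}
Write $x=\sum n_\nu[U_\nu,f_\nu]$ with proper pairs over $K$. Choose $a\in K$ outside the sets $\Sigma$ of Proposition \ref{prop:round} for these pairs. Let $\alpha=j/m$ be non-resonant for all of them. Put $K'=K(\mu_m)$, and choose a prime $\ell$ and an embedding $K'\hookrightarrow\Q_\ell$. Then $\zeta\mapsto\zeta^{-j}$ takes values in $\Q_\ell$, and we have virtual representations
\[
V_i=\sum_\nu n_\nu\bigl[H^i_c(U^{a,m}_{\nu,\overline{K}},\Q_\ell)_\alpha\bigr]
\]
of $\operatorname{Gal}(\overline{K}/K')$. We claim that $V_i=0$ for all $i$ in case (1), and for all $i\geq w$ in case (2).

Let $\mathcal{P}'$ be the set of primes of $K'$ which lie over $\mathcal{P}$ and whose residue field is a prime field $\F_p$. It has density one, and we discard finitely many of its elements as needed. For a prime in $\mathcal{P}'$, let $\tau_i\colon\F_p\to\C$ be the combination, with coefficients $n_\nu$, of the trace functions of \S\ref{sec:red}. The $\alpha$-part of the direct image of $\Q_\ell$ under $y\mapsto y^m+a$ is a Kummer sheaf for a character $\chi$ of order $m$. By generic base change and Lemma \ref{lem:ladic}, the constituents of $V_i$ are unramified and pure of weight $i$ at this prime, and
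\begin{equation}\label{eq:trace}
\operatorname{tr}(\mathrm{Frob}\mid V_i)=\sum_{t\in\F_p}\tau_i(t)\chi(t-a).
\end{equation}

Assume (1). By \eqref{eq:fibre}, the function $c=\sum(-1)^i\tau_i$ has integer values, and $\sum_tc(t)\psi_\mathfrak{p}(t)=0$. Up to scaling, the only linear relation over $\Q$ among the $p$-th roots of unity is that their sum vanishes. So $c$ is constant. Since $\chi$ is nontrivial, \eqref{eq:trace} shows that $\sum(-1)^iV_i$ has trace zero at the primes of $\mathcal{P}'$. By Chebotarev's theorem it is zero in the Grothendieck group. The $V_i$ have different weights, so each of them is zero.

Assume (2). For a nontrivial character $\psi$ of $\F_p$, the trace formula gives
\[
S_n(x;\mathfrak{p},\psi)=\sum_{\gamma\in\C^\times}d_\psi(\gamma)\gamma^n\qquad(n\geq1)
\]
for a unique finitely supported function $d_\psi\colon\C^\times\to\Z$. By Lemma \ref{lem:ladic} its support consists of Weil numbers, and those of weight $i$ come exactly from cohomological degree $i$. Hence
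\begin{equation}\label{eq:weighti}
\sum_{|\gamma|=p^{i/2}}d_\psi(\gamma)\gamma=(-1)^i\sum_{t\in\F_p}\tau_i(t)\psi(t).
\end{equation}
If $\gamma$ has maximal absolute value in the support of $d_\psi$, the Ces\`aro means of $\gamma^{-n}S_n$ tend to $d_\psi(\gamma)\neq0$. So the hypothesis forces $d_{\psi_\mathfrak{p}}$ to be supported in weights less than $w$. Every nontrivial character of $\F_p$ has the form $\sigma\circ\psi_\mathfrak{p}$ with $\sigma\in\operatorname{Aut}(\C)$. By uniqueness, $d_{\sigma\circ\psi}(\sigma\gamma)=d_\psi(\gamma)$, and $\sigma$ preserves weights. Thus \eqref{eq:weighti} vanishes for all $i\geq w$ and all nontrivial $\psi$. This means that $\tau_i$ is constant for $i\geq w$. Now \eqref{eq:trace} and Chebotarev's theorem give $V_i=0$. The claim is proved.

It remains to pass to Hodge numbers. By Lemma \ref{lem:dim} we may drop the compact supports in the definition of $V_i$. The \'etale cohomology of a variety over $\Q_\ell$ is a de Rham representation, whose filtered module $D_{\mathrm{dR}}$ is functorially isomorphic to de Rham cohomology with the Hodge filtration \cite{Bei}. By functoriality this isomorphism respects the $\alpha$-eigenspaces. The function $\dim\operatorname{gr}^rD_{\mathrm{dR}}$ is additive in exact sequences of de Rham representations. Therefore $V_i=0$ implies
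\[
\sum_\nu n_\nu\dim\operatorname{gr}^r_FH^i_c(U^{a,m}_{\nu,\C},\C)_\alpha=0\qquad\text{for all }r.
\]
By Proposition \ref{prop:round}, this says that $\rho_\alpha$ kills the weight $i$ part of $E(x)$. Only finitely many $\alpha$ were excluded, so that part is zero by Lemma \ref{lem:sep}.
\end{proof}

Theorem \ref{thm:introA} is the case $K=\Q$, $x=[X,f]-[Y,g]$. For its last assertion, note that in \eqref{eq:E} the weight of a monomial equals the cohomological degree. So no cancellation occurs for a proper pair.

\section{Example: Gauss sums and sums of bounded degree}

Katz's theorem is most often applied to varieties whose point count is a polynomial in $p$. Here we may also allow the quadratic Gauss sum $g_p=S(\A^1,t^2;p)$.

\begin{theorem}
Let $x\in K_0(\Exp_\Q)$ and $Q\in\Z[T_1,T_2]$. If $S(x;p)=Q(p,g_p)$ for a set of primes of density one, then
\[
E(x)=Q\bigl(uv,-(uv)^{1/2}\bigr).
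\]
\end{theorem}

\begin{proof}
The pair $(\A^r\times\A^s,\,t_1^2+\dots+t_s^2)$ has exponential sum $p^rg_p^s$. By Theorem \ref{thm:main} it suffices to compute its polynomial. Over $\C$ we can replace $t_1^2+t_2^2$ by $t_1t_2$. The locus $t_1\neq0$ then has class zero, so two squares contribute a factor $[\A^1]$, that is, a factor $uv$. For $(\A^1,t^2)$ we have $P=2\infty$, $\Omega^0_f=\mathcal{O}(-2)$ and $\Omega^1_f=\mathcal{O}(-1)$. Formula \eqref{eq:ESY} gives $E(\A^1,t^2)=-(uv)^{1/2}$.
\end{proof}

The comparison can also be read in the other direction. The denominators of the jumps give a lower bound for the degree of the exponential sums as algebraic numbers.

\begin{theorem}
Let $x\in K_0(\Exp_\Q)$ and $n\geq1$. Suppose that the degree of $S(x;p)$ over $\Q$ divides $n$ for a set of primes of density one. Then all exponents in $E(x)$ lie in $\frac1n\Z$.
\end{theorem}

\begin{proof}
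The rule $[X,f]\mapsto[X\times\G_m,z^nf]$ defines an endomorphism $x\mapsto x'$ of $K_0(\Exp_\Q)$. If the degree of $S(x;p)$ divides $n$, this number is fixed by the $n$-th powers in $\operatorname{Gal}(\Q(\mu_p)/\Q)=\F_p^\times$. So $S(x';p)=(p-1)S(x;p)$, and Theorem \ref{thm:main} gives
\[
E(x')=(uv-1)E(x).
\]
Multiplication by $uv-1$ is injective and preserves exponents modulo $\Z$. It is therefore enough to prove the assertion for $E(x')$ with $x=[X,f]$.

Let $a\neq0$ and $n\alpha\notin\Z$. We show that $E^a_\alpha(x')$ depends on $\alpha$ only through $\lfloor n\alpha\rfloor$. The contribution of the locus $f=0$ does not depend on $\alpha$. Put $Z=\{(\xi,b)\in X\times\G_m: b^nf(\xi)=1\}$. The substitution $z=bt$ identifies the cyclic cover of the locus $f\neq0$ with
\[
(Z\times C)/\mu_n,\qquad C=\{(t,y)\in\G_m^2\;:\;y^m=t^n-a\}.
\]
Under $\mu_n$, the space $H^*_c(C,\C)_\alpha$ splits into $n$ pieces. They are the cohomology groups of the $s$-line minus $\{0,a\}$, where $s=t^n$, with coefficients in the local systems attached to $s^{-\beta}(s-a)^{-\alpha}$ for $\beta=0,\frac1n,\dots,\frac{n-1}n$. Each piece is one-dimensional and lies in degree one. For $\beta=0$ it comes from the point $s=0$ and has type $(0,0)$. For $\beta\neq0$, formula \eqref{eq:EV} gives type $(1,0)$ if $\alpha+\beta>1$ and type $(0,1)$ otherwise. The K\"unneth formula now proves our statement about $E^a_\alpha(x')$.

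By Theorem \ref{thm:real}, $\rho_\alpha E(x')$ thus takes the same value on both sides of any $\alpha_0\in(0,1)$ with $n\alpha_0\notin\Z$. On the other hand, write $E(x')=\sum c_{\lambda,\mu}u^\lambda v^\mu$. Then the jump at $\alpha_0$ is
\[
\Bigl(1-\frac vu\Bigr)\sum_{\lambda+\alpha_0\in\Z}c_{\lambda,\mu}\,u^{\lambda+\alpha_0}v^{\mu-\alpha_0}.
\]
Hence $c_{\lambda,\mu}=0$ unless $n\lambda\in\Z$.
\end{proof}

\begin{remark}
The bound is sharp. The sums of $(\A^1,t^n)$ have degree dividing $n$, and by \eqref{eq:ESY} its jumps are $\frac1n,\dots,\frac{n-1}n$.
\end{remark}

\section{Example: Irreducible pairs}

Let $(U,f)$ be a proper pair over a number field $K$. By the decomposition theorem, the complex perverse sheaves $M_i=\pH^i(Rf_*\C)$ are semisimple. The pair is \emph{irreducible of weight $w$} if $M_i$ is constant for $i\neq w$, and $M_w$ is the sum of a constant perverse sheaf and one non-constant simple perverse sheaf $N$.

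\begin{example}
A finite map from a smooth curve to $\A^1$ with doubly transitive geometric monodromy is irreducible of weight one. This covers Morse polynomials of degree at least two, and the function $t+1/t$ on $\G_m$, which gives Kloosterman sums.
\end{example}

\begin{theorem}\label{thm:oneprime}
Let $(U,f)$ and $(U',f')$ be irreducible pairs over $K$. There is a constant $p_0$ with the following property. Suppose that
\[
S_1(U,f;\mathfrak{p},\psi)=S_1(U',f';\mathfrak{p},\psi)
\]
for one prime $\mathfrak{p}$ with residue field $\F_p$, where $p>p_0$ is a prime number, and one nontrivial $\psi$. Then $E(U,f)=E(U',f')$.
\end{theorem}

\begin{proof}
Let $w\geq w'$ be the two weights, and let $N,N'$ be the two non-constant constituents. We first show that $w=w'$ and $N\cong N'$.

For almost all $\mathfrak{p}$, the geometric $\operatorname{Hom}$ groups among the sheaves $M_i$, $M'_i$ and $\Ql[1]$ have the same dimensions modulo $\mathfrak{p}$ as over $\C$ \cite[\S6.1]{BBD}. These sheaves are geometrically semisimple on both sides. So the quotient of $M_w$ by its largest geometrically constant subobject is a geometrically simple perverse sheaf $N_\mathfrak{p}$ on $\A^1_{\F_p}$, pure of weight $w$. We define $N'_\mathfrak{p}$ in the same way. These two sheaves are geometrically isomorphic if and only if $N\cong N'$.

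Let $\tau,\tau'$ be their trace functions. Suppose that $w>w'$ or $N\not\cong N'$. Deligne's orthogonality relations \cite{WeilII} give
\[
\sum_t|\tau(t)|^2=p^w+O(p^{w-1/2}),\qquad\sum_t\tau'(t)\overline{\tau(t)}=O(p^{w-1/2}),
\]
and both $\sum_t\tau(t)$ and $\sum_t\tau'(t)$ are $O(p^{w/2})$. The implied constants do not depend on $\mathfrak{p}$, because the sheaves are tame, of bounded rank, and have a bounded number of singular points.

As in the proof of Theorem \ref{thm:main}(1), the hypothesis says that the numbers of $\F_p$-points in the fibres of $f$ and $f'$ differ by a constant. Geometrically constant sheaves have constant trace functions. So by \eqref{eq:fibre} the function $(-1)^w\tau-(-1)^{w'}\tau'$ is a constant $c$. Summing over $t$ gives $c=O(p^{w/2-1})$. Multiplying by $\overline{\tau}$ and summing then gives $p^w=O(p^{w-1/2})$, which is false for large $p$. Thus $w=w'$ and $N\cong N'$.

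By Saito's theory \cite{Sai}, $N$ and $N'$ are the complexifications of pure Hodge modules $\mathcal{N}$ and $\mathcal{N}'$ of weight $w$. The morphisms between the underlying rational perverse sheaves form a Hodge structure of weight zero. It has dimension one, so it is $\Q(0)$. A generator is therefore an isomorphism of Hodge modules $\mathcal{N}\cong\mathcal{N}'$.

Finally, let $a$ be a regular value of both functions and $\alpha$ non-resonant for both. Let $\pi\colon\G_m\to\A^1\setminus\{a\}$ be the map $y\mapsto y^m+a$. By the proof of Lemma \ref{lem:dim}, constant constituents contribute nothing to $H^*_c(U^{a,m},\C)_\alpha$. This space is thus concentrated in degree $w$. With its Hodge filtration, it is the $\alpha$-eigenspace of the complexification of $H^0_c(\A^1\setminus\{a\},\mathcal{N}\otimes\pi_*\Q)$. The same holds for $U'$, so $E^a_\alpha(U,f)=E^a_\alpha(U',f')$. We conclude by Theorem \ref{thm:real} and Lemma \ref{lem:sep}.
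\end{proof}

\section{Other base rings}

Katz states his theorem over any finitely generated subring $R\subset\C$, and ours holds in that generality as well. Let $(X,f)$ and $(Y,g)$ be separated $R$-schemes of finite type with regular functions. Suppose that for every prime $p$ and every homomorphism $R\to\F_p$, the two reductions have the same sum for the character $t\mapsto e^{2\pi it/p}$. Then $E(X_\C,f)=E(Y_\C,g)$.

Indeed, over the fraction field of $R$ the difference of the two classes is a combination of proper pairs. After localizing $R$, this relation and the compactifications of \S\ref{sec:recoll} spread out over $R$. We may also assume that the finitely many sheaves $\Omega^r_f(\lfloor\alpha P\rfloor)$ have free cohomology, and that these sheaves and their cohomology commute with base change. Choose a homomorphism from $R$ to a number field $K$. By \eqref{eq:ESY} and Lemma \ref{lem:sep}, specializing along it does not change $E$. Almost every prime of $K$ of degree one gives a homomorphism $R\to\F_p$, so Theorem \ref{thm:main}(1) applies.

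\end{document}
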